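\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\Gamma}}
\def\ee{{\varepsilon}}
\def\D{{\mathcal D}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\sgn{\operatorname{sgn}}
\def\pl{\operatorname{Li}}
\def\ind{\operatorname{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Zeros of the polylogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $n\gqs 3$ the polylogarithm $\pl_n$ has at most $\lceil 5n/4\rceil-1$ zeros on each branch, and that this bound is attained. For complex $s$ that is not an integer, the number of zeros of $\pl_s$ on a branch is bounded if and only if $s$ is rational, with denominator $d$ say, and lies within $2/d$ of a positive integer. The total number of zeros on all branches is infinite unless $s$ is an integer $\lqs 1$. These results extend O'Sullivan's theorem on the dilogarithm and answer a question of his.
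\end{abstract}

\section{Introduction}
Work on Rademacher's partial fraction conjecture led O'Sullivan to the zeros of the dilogarithm away from its principal branch. In \cite{OS} he found all of them, proving that each branch has at most one. He suggested that the trilogarithm might have at most two zeros on each branch, and asked how many zeros the polylogarithm of a given complex order has on all its branches together. In this paper we find the largest number of zeros on a branch for every integer order $n\gqs 3$. We also decide, for every complex order, whether the number on a branch is bounded and whether the total is finite.

For $s\in\C$ the polylogarithm is given by
\begin{equation*}
\pl_s(z):=\sum_{j=1}^\infty \frac{z^j}{j^s}\qquad(|z|<1),
\end{equation*}
and $\pl_s(z)$ will always mean the principal branch, its continuation to $\C-[1,\infty)$. Logarithms and powers are also principal. For $s\in\Z_{\lqs0}$ we obtain a rational function. Otherwise, as we recall in Section \ref{props}, the branches are
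\begin{alignat}{2}
\phi_{n,m}(z)&:=\pl_n(z)+\frac{2\pi i}{(n-1)!}\sum_k m_k(\log z-2\pi ik)^{n-1} &\qquad&(s=n\in\Z_{\gqs1}),\label{br1}\\
\phi_{s,m}(z)&:=\pl_s(z)+\G(1-s)\sum_k\bigl(e^{2\pi ism_k}-1\bigr)(2\pi ik-\log z)^{s-1}&&(s\notin\Z),\label{br2}
\end{alignat}
where $m=(m_k)_{k\in\Z}$ runs over the integer sequences with finitely many non-zero terms. As in \cite{OS}, values on $(-\infty,0)$ are limits from above and values on $(1,\infty)$ are limits from below.

\subsection{Main results}
Let $N(\phi)$ be the number of zeros of a branch $\phi$ in $\C-\{0,1\}$, with multiplicity and including any on the cuts. For the principal branch we count the zero at $z=0$ as well. Put
\begin{equation*}
M(s):=\sup\{N(\phi)\ :\ \phi\text{ is a branch of }\pl_s\}.
\end{equation*}
The branches of the dilogarithm are $\pl_2(z)+4\pi^2A+2\pi iB\log z$ with $A,B\in\Z$. By \cite[Thm.~1.1]{OS} such a branch has one zero if $B=0\lqs A$ or if $-|B|/2<A\lqs|B|/2$, and none otherwise. Thus $M(2)=1$.

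\begin{theorem}\label{t1}
For all integers $n\gqs3$,
\begin{equation*}
M(n)=\left\lceil \frac{5n}4\right\rceil-1.
\end{equation*}
Infinitely many branches of $\pl_n$ have exactly this many zeros, all simple.
\end{theorem}

So $M(n)=3,4,6,7,8,9,11$ for $n=3,\dots,9$, and the bound suggested for the trilogarithm in \cite[Sect.~8.1]{OS} does not hold. An explicit branch with three zeros is
\begin{equation}\label{ex}
\pl_3(z)+4\pi i\log^2z-8\pi^3i .
\end{equation}

Call $s\notin\Z$ \emph{exceptional} if it is rational, with denominator $d$ in lowest terms, and $|s-n|\lqs 2/d$ for some integer $n\gqs1$.

\begin{theorem}\label{t2}
Let $s\in\C-\Z$. Then $M(s)$ is finite if and only if $s$ is exceptional.
\end{theorem}

For example, $M(s)$ is finite for $s=1/3,\ 1/2,\ 5/4,\ 9/7$. It is infinite for $s=-1/2,\ 1/4,\ 10/7$, and for every irrational or non-real $s$. The next result answers the question at the end of \cite{OS}.

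\begin{theorem}\label{t3}
Let $s\in\C$. The total number of zeros of $\pl_s$ on all branches is finite if and only if $s\in\Z_{\lqs1}$.
\end{theorem}

After preliminaries in Section \ref{props}, Theorem \ref{t1} is proved in Sections \ref{upper} and \ref{lower}, Theorem \ref{t2} in Sections \ref{unb} and \ref{bdd}, and Theorem \ref{t3} in Section \ref{total}. Section \ref{further} gives an exact formula for $N(\phi_{n,m})$ under mild conditions. It also shows that for $n\gqs3$ the zeros of all branches are dense in $\C$, and that the maximum becomes $n-1$ if the plane is cut along $[0,\infty)$ instead.

\subsection{Earlier work}
Apart from \cite{OS}, the results we know of on the number of zeros concern the principal branch; they are surveyed in \cite[Sect.~8]{OS}. Le Roy \cite{Ler} proved that for real $s>0$ the only zero in $\C-[1,\infty)$ is the simple one at $0$. Peyerimhoff \cite{Pey} found exactly $-\lfloor s\rfloor$ zeros there for real $s<0$, and Gawronski and Stadtm\"uller \cite{GS} treated $\Re(s)<0$. The monodromy behind \eqref{br1} and \eqref{br2} is known, see \cite{CG,LL,Ve}, and Vep\v{s}tas \cite{Ve} gives plots of several branches and their zeros.

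Using the argument principle for this problem is proposed in \cite[Sect.~7]{OS}. Bounding a change of argument by counting the zeros of a real or imaginary part along lines is a classical device, used for exponential polynomials in \cite[Part III, No.~206]{PS}. Passing to a derivative with values in a half plane is the idea of Ozaki's valence criterion \cite{Oz}.

\section{Some properties of the polylogarithm}\label{props}
We work with $w=\log z$. The function $L_s(w):=\pl_s(e^w)$ is holomorphic on
\begin{equation*}
\Omega:=\C-\bigcup_{k\in\Z}\bigl(2\pi ik+[0,\infty)\bigr).
\end{equation*}
It is entire in $s$, has period $2\pi i$ and satisfies $L_s'=L_{s-1}$. We need the classical formulas of Lipschitz and Jonqui\`ere, see \cite[Sect.~1.11]{Er}:
\begin{alignat}{2}
L_s(w)&=\G(1-s)\sum_{k\in\Z}(2\pi ik-w)^{s-1}&\qquad&(\Re(s)<0,\ w\in\Omega),\label{lip}\\
L_s(w)+e^{\pi is}L_s(-w)&=\frac{(2\pi)^se^{\pi is/2}}{\G(s)}\,\zeta\Bigl(1-s,\frac w{2\pi i}\Bigr)&&(0<\Im w<2\pi).\label{jon}
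\end{alignat}
For $s=n\in\Z_{\gqs 1}$ the right side of \eqref{jon} is $-(2\pi i)^nB_n(w/2\pi i)/n!$, with $B_n(x)$ the Bernoulli polynomial. For real $s>0$, \eqref{jon} and the asymptotics of the Hurwitz zeta function give
\begin{equation}\label{asy}
L_s(w)\sim-w^s/\G(s+1)\qquad(\Re w\to+\infty),
\end{equation}
uniformly for $w\in\Omega$ with $\Im w$ bounded.

Integrating \eqref{lip} and $L_1(w)=-\log(1-e^w)$ repeatedly shows that
\begin{equation}\label{loc}
L_s(w)-\G(1-s)(-w)^{s-1}\quad(s\notin\Z),\qquad L_n(w)+\frac{w^{n-1}\log(-w)}{(n-1)!}\quad(n\in\Z_{\gqs1})
\end{equation}
extend holomorphically to the strip $|\Im w|<2\pi$. Hence a loop around $2\pi ik$ from the left half plane changes $m_k$ by $\pm1$ in the functions
\begin{align}
f(w)&=L_n(w)+p(w),\qquad p(w):=\frac{2\pi i}{(n-1)!}\sum_km_k(w-2\pi ik)^{n-1},\label{f1}\\
f(w)&=L_s(w)+\G(1-s)\sum_k(q^{m_k}-1)(2\pi ik-w)^{s-1},\qquad q:=e^{2\pi is},\label{f2}
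\end{align}
and leaves the other terms of $m$ alone. These loops generate the fundamental group of $\C-2\pi i\Z$, and translating $w$ by $2\pi i$ just shifts $m$. This gives \eqref{br1} and \eqref{br2}. It also shows that every zero of $f$ in $\Omega$ gives a zero of some branch.

We call $f$ itself a branch. Write $f_+$ and $f_-$ for its continuations across $(0,\infty)$ from above and from below. For a non-principal branch, the number $N(f):=N(\phi)$ counts the zeros of $f$ with $-\pi<\Im w\lqs\pi$ and $w\neq0$, where $f_-$ is used on $(0,\infty)$. For real $s>0$ the principal branch has $N=1$, by Le Roy's theorem and since its imaginary part on $(1,\infty)$ is $-\pi\log^{s-1}(z)/\G(s)$.

\begin{lemma}\label{arg}
\begin{enumerate}
\item If a path in $\C-\{0\}$ meets a line through $0$ at most $Z$ times, then its argument changes by at most $(Z+1)\pi$ in absolute value. If the direction of one endpoint is within $\eta$ of being perpendicular to the line, the bound improves to $(Z+1/2)\pi+\eta$.
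\item Let $F$ be holomorphic near a compact real interval on which $\Re F$ has at most $Z$ zeros, counted with multiplicity. Then for all small real $\ee$, the function $u\mapsto\Re F(u+i\ee)$ has at most $Z$ zeros on that interval. The same holds for $\Im F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the intermediate value theorem. For (ii), apply Hurwitz's theorem in a thin complex neighborhood of the interval to the holomorphic functions $F(u+i\ee)+\overline{F(\overline u+i\ee)}$.
\end{proof}

\section{Zeros of $\phi_{n,m}$}\label{upper}
Let $n\gqs2$, let $f=L_n+p$ be as in \eqref{f1}, and set
\begin{equation*}
B:=\sum_km_k,\qquad \nu:=\lceil n/4\rceil,\qquad J(w):=\pi w^{n-1}/(n-1)!.
\end{equation*}
The coefficient of $w^j$ in $p$ lies in $i^{n-j}\R$. Therefore $p=p_0+ip_1$, where $p_0$ is a real combination of $w^{n-2},w^{n-4},\dots$ and $p_1$ is a real combination of $w^{n-1},w^{n-3},\dots$. By \eqref{loc} we have $f_+-f_-=2iJ$ and
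\begin{equation}\label{fpm}
f_\pm(u)=R(u)+i\bigl(p_1(u)\pm J(u)\bigr)\qquad(u>0)
\end{equation}
for $R(u):=\Re\pl_n(e^u)+p_0(u)$.

\begin{lemma}\label{zero}
The function $f$ has a non-zero limit $f(0)$ at $w=0$.
\end{lemma}
\begin{proof}
The limit is $\zeta(n)+(2\pi i)^nA/(n-1)!$ for an integer $A$. For odd $n$ its real part is $\zeta(n)$. For even $n$ it vanishes only if $A=B_n/(2n)$. This is impossible because the Bernoulli number $B_n$ has even denominator.
\end{proof}

\begin{lemma}\label{lines}
Each of the functions $\Re f(u\pm\pi i)$ has at most $n-1$ real zeros $u$, counted with multiplicity.
\end{lemma}
\begin{proof}
The $(n-1)$th derivative is $\Re\bigl(L_1(u\pm\pi i)+2\pi iB\bigr)=-\log(1+e^u)<0$, so Rolle's theorem applies.
\end{proof}

\begin{lemma}\label{slit}
Counted with multiplicity, $R$ has at most $\lfloor n/2\rfloor+1$ positive zeros, and at most $n/2$ if $4\mid n$. In all cases it has at most $2\nu$.
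\end{lemma}
\begin{proof}
Write $n=2r+\iota$ with $\iota\in\{0,1\}$. Taking real parts in \eqref{jon} shows that $R(u)=u^\iota\rho(u^2)$, where
\begin{equation}\label{rho}
\rho(y)=(-1)^{n-1}\psi(y)-\frac{y^r}{n!}+Q(y),\qquad \psi(y):=y^{-\iota/2}\sum_{j=1}^\infty\frac{e^{-j\sqrt y}}{j^n}.
\end{equation}
Here $Q$ is a real polynomial of degree less than $r$, and $u^\iota Q(u^2)-p_0(u)$ depends only on $n$. The functions $y^{-1/2}$ and $e^{-j\sqrt y}$ are completely monotone, so $(-1)^k\psi^{(k)}(y)>0$ for all $k\gqs0$ and $y>0$. Hence $\rho^{(r+1)}$ never vanishes and $\rho$ has at most $r+1$ positive zeros. If $4\mid n$ then $r$ is even and $\rho^{(r)}=-\psi^{(r)}-r!/n!<0$, so there are at most $r$.
\end{proof}

\begin{prop}\label{up}
We have $N(f)\lqs n-1+\nu=\lceil 5n/4\rceil-1$.
\end{prop}
\begin{proof}
We may assume $p\neq0$. Then $f(w)\sim p(w)$ as $\Re w\to-\infty$ with $\Im w$ bounded. With \eqref{asy} and Lemma \ref{zero}, it follows that $f$ and its boundary values have finitely many zeros in $|\Im w|\lqs\pi$.

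Take $\delta>0$ small and $T$ large, and then $\ee>0$ very small. We write $o(1)$ for quantities that these choices make as small as we please. Let $\gamma$ be the path that runs straight from $0$ to $\delta+i\ee$ and then horizontally to $T+i\ee$. Consider the rectangle
\begin{equation*}
|\Re w|<T,\qquad -\pi+\ee<\Im w<\pi+\ee,
\end{equation*}
cut along $\gamma$, and use $f_-$ in the thin region between $[0,T]$ and $\gamma$. The resulting function is continuous and non-zero on the boundary. Its zeros inside are exactly those counted by $N(f)$. By the argument principle,
\begin{equation}\label{ap}
2\pi N(f)=\Delta_1+\Delta_2,
\end{equation}
where $\Delta_1$ is the change of argument along the sides of the rectangle and $\Delta_2$ is the change of argument of $f_+/f_-$ along $\gamma$.

The vertical sides contribute $o(1)$ to $\Delta_1$. On each horizontal side $f$ meets the imaginary axis at most $n-1$ times, by Lemmas \ref{lines} and \ref{arg}(ii). At the right endpoint its argument is $\pi+o(1)$, by \eqref{asy}. So Lemma \ref{arg}(i) gives
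\begin{equation}\label{d1}
\Delta_1\lqs2(n-1/2)\pi+o(1).
\end{equation}

Next write $f_+/f_-=1+1/G$ with $G:=f_-/(2iJ)$. This quotient is $1+o(1)$ on the first segment of $\gamma$, by Lemma \ref{zero}, and also at the end of $\gamma$, by \eqref{asy}. Hence $\Delta_2$ is within $o(1)$ of a multiple of $2\pi$. For $u>0$ we have $\Im G(u)=-R(u)/(2J(u))$. By Lemmas \ref{slit} and \ref{arg}(ii), $f_+/f_-$ is therefore real at most $2\nu$ times on the horizontal part of $\gamma$. So $\Delta_2\lqs(2\nu+1)\pi+o(1)$, and consequently
\begin{equation}\label{d2}
\Delta_2\lqs2\pi\nu+o(1).
\end{equation}
Now \eqref{ap}, \eqref{d1} and \eqref{d2} show $N(f)\lqs n-1/2+\nu+o(1)$.
\end{proof}

\section{Branches of $\pl_n$ with the most zeros}\label{lower}
Let $n\gqs3$. The polynomials $(x-k)^{n-1}$, $k\in\Z$, generate a subgroup of finite index in the integer polynomials of degree less than $n$. It follows that there are full lattices $\Lambda_0$ in the real span of $w^{n-2},w^{n-4},\dots$ and $\Lambda_1$ in the real span of $w^{n-1},w^{n-3},\dots$ such that
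\begin{equation*}
L_n+p_0+ip_1\quad\text{is a branch for all}\quad p_0\in\Lambda_0,\ p_1\in\Lambda_1.
\end{equation*}
We will take $p_1$ very large, so that $f$ has a zero near each zero of $p_1$. We arrange that $\nu$ of these appear on both sides of the cut.

\begin{lemma}\label{choose}
There is a $p_0\in\Lambda_0$ for which $R$ has $\nu$ distinct positive zeros $u_1,\dots,u_\nu$ with $R'(u_j)<0$.
\end{lemma}
\begin{proof}
Use the notation of \eqref{rho}. For each large $Y$ choose $p_0\in\Lambda_0$ so that $-y^r/n!+Q(y)$ differs from $-\prod_{j=1}^r(y-jY)/n!$ by a polynomial of degree less than $r$ with coefficients $O(1)$. As $Y\to\infty$,
\begin{equation*}
Y^{-r}\rho(Yt)\to-\frac1{n!}\prod_{j=1}^r(t-j)
\end{equation*}
locally uniformly in $\Re t>0$. For large $Y$, then, $\rho(Yt)$ has a simple real zero near each of $t=1,\dots,r$. The derivative is negative at those near $r,r-2,\dots$. This gives $\lceil r/2\rceil$ zeros of the required kind, and $\lceil r/2\rceil=\nu$ unless $n\equiv1\bmod4$.

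If $n\equiv1\bmod4$ we need one more. Here $r$ is even, so $\rho(Y/2)<0$, while $R(u)\to\zeta(n)>0$ as $u\to0^+$. So $R$ has a further zero at which it changes from positive to negative. This zero is simple by Lemma \ref{slit}.
\end{proof}

\begin{prop}\label{low}
Infinitely many branches of $\pl_n$ have $n-1+\nu$ distinct zeros.
\end{prop}
\begin{proof}
Fix $p_0$ and $u_1,\dots,u_\nu$ as in Lemma \ref{choose}. Since $n\gqs3$, we have $\kappa:=n-1-2\nu\gqs0$. Choose distinct $v_1,\dots,v_\kappa\in(-\pi,\pi)$ forming a set symmetric about $0$, and put
\begin{equation*}
V(w):=\prod_{j=1}^\nu(w^2-u_j^2)\prod_{l=1}^\kappa(w-iv_l).
\end{equation*}
Then $V$ has simple zeros and lies in the real span of $\Lambda_1$. By Dirichlet's approximation theorem there are a sequence $\lambda\to\infty$ and $p_1\in\Lambda_1$, depending on $\lambda$, with $p_1-\lambda V\to0$. Let $f=L_n+p_0+ip_1$ with $\lambda$ large. There are three kinds of zeros.

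First, $f/(i\lambda)\to V$ locally uniformly on $\Omega$. So $f$ has a zero near each $-u_j$ and near each non-zero $iv_l$.

Second, suppose that some $v_l$ is $0$. Then $n$ is even and $f(0)=\zeta(n)+p_0(0)$ is real, non-zero and independent of $\lambda$. We have $f(\omega/\lambda)\to f(0)+iV'(0)\omega$ locally uniformly for $\omega\notin[0,\infty)$. The zero of this limit is not real, so $f$ has a zero in $\Omega$ close to $0$.

Third, fix $u=u_j$. Both $f_\pm/(i\lambda)$ tend to $V$ on a disc about $u$, so $f_\pm$ has a zero $w_\pm\to u$. By \eqref{fpm}, $\Im f_\pm=\lambda V\pm J+o(1)$ on the real axis near $u$. It therefore vanishes at a real point
\begin{equation*}
x_\pm=u\mp\frac{J(u)+o(1)}{\lambda V'(u)},\qquad\text{where}\qquad f_\pm(x_\pm)=R(x_\pm)=\mp\frac{R'(u)J(u)+o(1)}{\lambda V'(u)}.
\end{equation*}
Since $f_\pm(w_\pm)-f_\pm(x_\pm)=i\lambda V'(u)(1+o(1))(w_\pm-x_\pm)$, we obtain
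\begin{equation*}
w_\pm-x_\pm=\mp i\,\frac{R'(u)J(u)}{\lambda^2V'(u)^2}\,(1+o(1)).
\end{equation*}
As $R'(u)<0$, this shows $\Im w_+>0$ and $\Im w_-<0$. So both $w_+$ and $w_-$ are zeros of $f$.

Altogether we have found $\nu+\kappa+2\nu=n-1+\nu$ distinct zeros with $|\Im w|<\pi$.
\end{proof}

By Proposition \ref{up}, these branches have no other zeros and the zeros found are simple. This proves Theorem \ref{t1}.

\section{Zeros of $\phi_{s,m}$ when $s$ is not exceptional}\label{unb}
In this section $s\in\C-\Z$ is not exceptional. Fix $K\gqs1$ and distinct positive numbers $t_1,\dots,t_K$. For $y\in\R$ let
\begin{equation*}
X(y):=\bigl((t_j+iy)^{s-1},\ (t_j+iy)^{s-2}\bigr)_{1\lqs j\lqs K}\in\C^{2K}.
\end{equation*}
We call the vectors $(q^\mu-1)X(y)$, for $\mu\in\Z$ and $y\in\R$, \emph{generators}.

Every non-zero real linear form $\ell$ on $\C^{2K}$ satisfies $\ell(cX(y))=\Re(c\Psi(iy))$ for all $c\in\C$, where
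\begin{equation*}
\Psi(\zeta)=\sum_{j=1}^K\bigl(a_j(t_j+\zeta)^{s-1}+b_j(t_j+\zeta)^{s-2}\bigr)
\end{equation*}
has complex coefficients that are not all zero. This function is holomorphic near $\Re\zeta\gqs0$. It has a branch point at $-t_j$ for the least $t_j$ that occurs, and so is not identically zero. Expanding at infinity gives
\begin{equation}\label{psi}
\Psi(\zeta)=a\zeta^\beta\bigl(1+O(1/|\zeta|)\bigr)\qquad(\Re\zeta\gqs0),
\end{equation}
with $a\neq0$ and $\beta=s-n$ for some integer $n\gqs1$.

\begin{lemma}\label{cone}
No non-zero real linear form is $\lqs0$ on all generators.
\end{lemma}
\begin{proof}
Suppose that $\Re\bigl((q^\mu-1)\Psi(iy)\bigr)\lqs0$ for all $\mu$ and $y$. If $s$ is not real, then by \eqref{psi} the argument of $\Psi(iy)$ is unbounded as $y\to\infty$. This contradicts the case $\mu=1$.

So $s$ is real. Let $d\gqs2$ be its denominator, with $d=\infty$ if $s$ is irrational. The powers of $q$ are the $d$th roots of unity, or are dense in the unit circle. Our assumption therefore says that $\Psi(iy)$ lies in the closed convex sector $\Sigma:=\{0\}\cup\{|\arg|\lqs\pi/d\}$ for all $y$.

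If $\beta<0$ then $\Psi$ is bounded on $\Re\zeta\gqs0$ and is the Poisson integral of its boundary values. So all its values there lie in $\Sigma$. By \eqref{psi}, $ae^{i\beta\theta}\in\Sigma$ for $|\theta|\lqs\pi/2$, and hence $|s-n|=|\beta|\lqs2/d$.

If $\beta>0$, let $y\to\pm\infty$ to see that $ae^{\pm\pi i\beta/2}\in\Sigma$. Then $|\beta-2l|\lqs2/d$ for an integer $l$, and $l\gqs0$ since $2/d\lqs1$. So $|s-(n+2l)|\lqs2/d$.

In both cases $s$ is an integer or is exceptional, a contradiction.
\end{proof}

\begin{lemma}\label{semi}
Every vector in $\C^{2K}$ is a finite sum of generators.
\end{lemma}
\begin{proof}
The vectors $(q-1)X'(y)$ span $\C^{2K}$ over $\R$. Otherwise some $\Psi$ as above would have constant real part on the imaginary axis. It would then be entire by Schwarz reflection, although it has a branch point. So the map
\begin{equation*}
(y_1,\dots,y_{4K})\mapsto\sum_l(q-1)X(y_l)
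\end{equation*}
has an invertible derivative at some point, and its image contains a ball. Adding copies of this ball, we see that the set $\mathcal A$ of finite sums of generators contains balls of arbitrarily large radius.

By Lemma \ref{cone}, the convex cone spanned by the generators is $\C^{2K}$, and so the same is true of some finite set of them. Rounding coefficients to integers shows that every vector is within a fixed distance $r$ of $\mathcal A$. Take a ball in $\mathcal A$ with center $x_0$ and radius greater than $r$. Given $x$, choose $v\in\mathcal A$ within $r$ of $x-x_0$. Then $x-v$ is in the ball, so $x\in\mathcal A$.
\end{proof}

\begin{prop}\label{many}
Some branch of $\pl_s$ has at least $K$ distinct zeros. Hence $M(s)=\infty$.
\end{prop}
\begin{proof}
By Lemma \ref{semi} there are $c_l=q^{\mu_l}-1$ and $y_l\in\R$, for $1\lqs l\lqs L$, such that
\begin{equation}\label{int}
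\sum_lc_l(t_j+iy_l)^{s-1}=0,\qquad\sum_lc_l(t_j+iy_l)^{s-2}=1\qquad(1\lqs j\lqs K).
\end{equation}
By Dirichlet's theorem, let $T\to\infty$ along a sequence for which $Ty_l=2\pi k_l+o(1)$ with all $k_l\in\Z$. For large $T$ the $2L$ integers $k_l\pm l$ are distinct, even if some of the $y_l$ coincide. So
\begin{equation*}
f(w):=L_s(w)+\G(1-s)\sum_{l=1}^L\sum_\pm c_l\bigl(2\pi i(k_l\pm l)-w\bigr)^{s-1}
\end{equation*}
is a branch. Put $w=-Tt_j-\omega$ with $\omega$ bounded. Then $L_s(w)$ is exponentially small, and
\begin{equation*}
\bigl(2\pi i(k_l\pm l)-w\bigr)^{s-1}=T^{s-1}(t_j+iy_l)^{s-1}+(s-1)T^{s-2}(t_j+iy_l)^{s-2}\bigl(\omega\pm2\pi il+o(1)\bigr).
\end{equation*}
The terms $\pm2\pi il$ cancel in the sum, and \eqref{int} gives
\begin{equation*}
T^{2-s}f(-Tt_j-\omega)\to2\G(1-s)(s-1)\,\omega
\end{equation*}
locally uniformly. By Hurwitz's theorem $f$ has a zero at $-Tt_j+o(1)$ for each $j$.
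\end{proof}

\section{Zeros of $\phi_{s,m}$ when $s$ is exceptional}\label{bdd}
Now let $s$ be exceptional with denominator $d$. Write $s=n+\alpha$, where $n\in\Z_{\gqs1}$, $|\alpha|\in\{1/d,2/d\}$ and $|\alpha|<1$. For a branch $f$ as in \eqref{f2}, the numbers $q_k:=q^{m_k}$ are $d$th roots of unity, and
\begin{equation}\label{g}
g(w):=f^{(n-1)}(w)=L_{1+\alpha}(w)+\G(-\alpha)\sum_k(q_k-1)(2\pi ik-w)^\alpha.
\end{equation}
Call $\eta$ \emph{admissible} if $\eta=1$, or if $\eta=e^{i\theta}$ with $\pi|\alpha|\lqs\theta\lqs2\pi-\pi|\alpha|$. The $q_k$ are admissible. So are the numbers $q_ke^{\pm\pi i\alpha}$: they are $d$th roots of unity if $|\alpha|=2/d$, and odd powers of $e^{\pi i/d}$ if $|\alpha|=1/d$. For $u>0$ and $y\in\R$ define
\begin{equation*}
h_{\eta,y}(u):=\Re\bigl((1-\eta)(u+iy)^\alpha\bigr),\qquad \D h(u):=-\frac1u\frac d{du}\left(\frac{h(u)}u\right).
\end{equation*}

\begin{lemma}\label{mono}
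If $\eta$ is admissible then $u^4\D h_{\eta,y}(u)$ is non-negative and non-decreasing for $u>0$.
\end{lemma}
\begin{proof}
We may assume $\eta\neq1$. Then $|\arg(1-\eta)|\lqs\pi(1-|\alpha|)/2$, so $\Re((1-\eta)\zeta^\alpha)$ is a positive harmonic function on $\Re\zeta>0$. Its Poisson representation is
\begin{equation*}
h_{\eta,y}(u)=cu+\int_\R\frac{u\,d\mu(t)}{u^2+(y-t)^2}
\end{equation*}
for a positive measure $\mu$. Hence $u^4\D h_{\eta,y}(u)=2\int_\R\bigl(u^2/(u^2+(y-t)^2)\bigr)^2\,d\mu(t)$.
\end{proof}

\begin{lemma}\label{half}
There is a $U_0>0$, depending only on $s$, with the following property. For every branch $f$, each of the functions
\begin{equation*}
\Re f(-u\pm\pi i),\qquad\Re f(u\pm\pi i),\qquad\Re f_\pm(u)
\end{equation*}
has at most $n+1$ zeros $u\gqs U_0$, counted with multiplicity.
\end{lemma}
\begin{proof}
Regard $\Re g$ as a function of $u$ on one of these six half lines. We claim that
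\begin{equation}\label{claim}
\D\Re g=\D E-\G(-\alpha)\sum_{k\in\Z}\D h_{\eta_k,y_k},\qquad E(u):=\pl_{1+\alpha}(\pm e^{-u}),
\end{equation}
for some choice of sign, some admissible $\eta_k$ and some real $y_k$. For $w=-u\pm\pi i$ this is immediate from \eqref{g}, with $\eta_k=q_k$.

Next let $w=u+iv$, where $v$ is $\pm\pi$ or $\pm0$, the latter meaning limits from above and below. Let $\sigma_k$ be the sign of $2\pi k-v$, so that $\sigma_0=\mp1$ when $v=\pm0$. Then
\begin{equation*}
(2\pi ik-w)^\alpha=e^{\sigma_k\pi i\alpha}(w-2\pi ik)^\alpha.
\end{equation*}
We prove \eqref{claim} with $\eta_k=q_ke^{\sigma_k\pi i\alpha}$, $y_k=v-2\pi k$ and $E(u)=L_{1+\alpha}(-w)$. Changing finitely many $q_k$ changes both sides equally, so we may take all $q_k=1$, and now we let $\alpha$ vary. For real $\alpha<-1$, \eqref{lip} gives
\begin{equation*}
L_{1+\alpha}(w)=L_{1+\alpha}(-w)-\G(-\alpha)\sum_k\bigl(1-e^{\sigma_k\pi i\alpha}\bigr)(w-2\pi ik)^\alpha,
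\end{equation*}
and \eqref{claim} follows in that range. When $Y:=|y_k|>0$, a direct calculation shows
\begin{equation*}
h_{\eta_k,y_k}(u)=\sin(\pi\alpha/2)\,Y^\alpha\,\frac{(1+iu/Y)^\alpha-(1-iu/Y)^\alpha}{i},
\end{equation*}
and when $Y=0$ we get $(1-\cos\pi\alpha)u^\alpha$. These expressions are entire in $\alpha$. The first is odd in $u$, and $\D$ annihilates its linear term, so $\D h_{\eta_k,y_k}(u)=O(Y^{\Re\alpha-3})$ as $Y\to\infty$, locally uniformly in $u$ and $\alpha$. Also $\Re g=\bigl(L_{1+\alpha}(u+iv)+L_{1+\alpha}(u-iv)\bigr)/2$ is entire in $\alpha$. Both sides of \eqref{claim} are therefore meromorphic on $\Re\alpha<2$, and the claim follows by analytic continuation.

By \eqref{claim} and Lemma \ref{mono}, $u^4\D\Re g=A+C$, where $A(u):=u(E(u)-uE'(u))$ and where $C$ does not change sign and has non-decreasing modulus. As $u\to\infty$ we have $A\sim\pm u^2e^{-u}$ and $A'\sim\mp u^2e^{-u}$. Choose $U_0$ so that $AA'<0$ for $u\gqs U_0$, with either choice of sign. If $A+C$ has a zero in this range, then $C$ has the sign of $A'$, and so $A'+C'$ never vanishes there. Thus $\D\Re g$ has at most one zero $u\gqs U_0$, counted with multiplicity. By Rolle's theorem $\Re g$ has at most $2$, and $\Re f$ has at most $n+1$.
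\end{proof}

\begin{prop}\label{finite}
We have $M(s)<\infty$.
\end{prop}
\begin{proof}
Suppose not, and take non-principal branches $f_j$ with $N(f_j)\to\infty$. We may assume that they all have the same $q_0$. By \eqref{loc} and \eqref{lip},
\begin{equation*}
f_j(w)=\G(1-s)q_0(-w)^{s-1}+H_j(w),\qquad H_j^{(n+1)}(w)=\G(2-\alpha)\sum_{k\neq0}q_k(2\pi ik-w)^{\alpha-2},
\end{equation*}
with $H_j$ holomorphic on $|\Im w|<2\pi$ and with $q_k$ depending on $j$. The series is locally bounded on this strip, uniformly in $j$. So the same is true of $H_j-P_j$, where $P_j$ is the Taylor polynomial of $H_j$ at $0$ of degree $n$.

Fix a norm on these polynomials and let $c_j:=\max(1,\|P_j\|)$. After passing to a subsequence, $1/c_j\to c\gqs0$ and $H_j/c_j\to H$ locally uniformly. Then
\begin{equation*}
f_j/c_j\to F:=c\,\G(1-s)q_0(-w)^{s-1}+H(w).
\end{equation*}
The limit $F$ is not identically zero: if $c>0$ it has a branch point, and if $c=0$ it is a polynomial of norm $1$. Choose $U\gqs U_0$ so that $F$ has no zeros with $\Re w=\pm U$ and $|\Im w|\lqs\pi$, on either side of the cut.

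First we count the zeros with $|\Re w|\lqs U$. Put $w=-\xi^d$ with $|\arg\xi|\lqs\pi/d$. Since $ds$ is a positive integer, the functions $\xi^df_j(-\xi^d)/c_j$ extend holomorphically to the star-shaped domain $|\Im\xi^d|<2\pi$. They converge there locally uniformly to a function that is not identically zero. The zeros we are counting lie in a fixed compact subset, so their number is bounded by Hurwitz's theorem.

The remaining zeros lie in the three closed half strips
\begin{equation*}
\{\Re w\lqs-U,\ |\Im w|\lqs\pi\},\qquad\{\Re w\gqs U,\ 0\lqs\pm\Im w\lqs\pi\}.
\end{equation*}
The function $f_j$ continues holomorphically from the interior of each to a neighborhood of it. At the far end of each half strip, $f_j$ is asymptotic to a non-zero constant times a power of $\pm w$. On the right this follows from \eqref{asy}, and on the left by expanding the finite sum in \eqref{f2} at infinity.

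For fixed $j$, truncate the half strip beyond all zeros of $f_j$, move its horizontal sides outward by a small $\ee$, and apply the argument principle. The far vertical side contributes at most $1$ to the change of argument. Each horizontal side contributes at most $(n+2)\pi$, by Lemmas \ref{half} and \ref{arg}. The contribution of the side $|\Re w|=U$ is bounded in $j$, since $f_j/c_j$ converges uniformly there to the non-vanishing $F$. So $N(f_j)$ is bounded, a contradiction.
\end{proof}

Propositions \ref{many} and \ref{finite} establish Theorem \ref{t2}.

\section{Zeros on all branches}\label{total}
\begin{proof}[Proof of Theorem \ref{t3}]
For $s\in\Z_{\lqs0}$ the function $\pl_s$ is rational. For $s=1$ the branch $-\log(1-z)+2\pi iB$ vanishes only when $B=0$ and $z=0$. For integers $s\gqs2$ there are infinitely many zeros by \cite[Thm.~1.1]{OS} and Theorem \ref{t1}. For non-real $s$ this follows from Proposition \ref{many}. It remains to treat real $s\notin\Z$.

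Suppose $s<1$. For large $k$ consider the branch $f(w)=L_s(w)+c(2\pi ik-w)^{s-1}$, where $c=\G(1-s)(q-1)$. Choose $w_k$ with $e^{w_k}=-c(2\pi ik)^{s-1}$ and $|\Im w_k|\lqs\pi$. Then $\Re w_k\to-\infty$ and $w_k=O(\log k)$, so that
\begin{equation*}
e^{-w_k}f(w_k+\omega)\to e^\omega-1
\end{equation*}
locally uniformly. Hence $f$ has a zero near $w_k$. These give zeros $z\neq0$ of branches of $\pl_s$ that tend to $0$, so there are infinitely many.

Suppose $s>1$. We claim that there are $\mu\in\{\pm1\}$ and $\theta\in(0,\pi/2)$ with
\begin{equation}\label{pos}
\G(1-s)\Re\bigl((q^\mu-1)e^{i(s-1)\theta}\bigr)>0.
\end{equation}
If $s<2$ then $\G(1-s)<0$ and any small $\theta$ will do. If $s>2$, choose $\mu$ so that $q^\mu-1$ has argument in $[\pi,3\pi/2)$. Since $(s-1)\theta$ ranges from $0$ to beyond $\pi/2$, the real part in \eqref{pos} takes both signs. This proves the claim.

For $j\gqs0$ take the branch with $m_{j+1}=\mu$, $m_{-j}=-\mu$ and all other $m_k=0$. With $v=(2j+1)\pi$ and $u\in\R$,
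\begin{equation*}
f(u+\pi i)=\pl_s(-e^u)+2\G(1-s)\Re\bigl((q^\mu-1)(iv-u)^{s-1}\bigr).
\end{equation*}
This is real, and tends to $-\infty$ as $u\to\infty$ by \eqref{asy}. For large $j$ it is positive at $u=-v\cot\theta$, by \eqref{pos}. So infinitely many of these distinct branches have a zero on the negative real $z$ axis.
\end{proof}

\section{Further results}\label{further}
We return to $f=L_n+p$ with $n\gqs2$, in the notation of Section \ref{upper}. Let $F$ be a non-vanishing continuous function on a real interval whose imaginary part is a non-zero polynomial. Define the Cauchy index $\ind F:=\sum_x\pm\sgn\Re F(x)$. The sum is over the sign changes $x$ of $\Im F$, with $+$ when $\Im F$ passes from negative to positive and $-$ otherwise.

\begin{prop}\label{exact}
Suppose that $B\neq0$, that $f$ has no zeros on $\Im w=\pm\pi$, and that $f_\pm$ have none on $(0,\infty)$. Then
\begin{equation*}
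2N(f)=\ind_{u\in\R}f(u-\pi i)-\ind_{u\in\R}f(u+\pi i)+\ind_{u>0}f_+(u)-\ind_{u>0}f_-(u).
\end{equation*}
\end{prop}
\begin{proof}
The four imaginary parts are the polynomials $\Im p(u\mp\pi i)$ and $p_1(u)\pm J(u)$, of degree $n-1$. Twice the winding number of a closed curve is its signed number of crossings of the real axis. Apply this to $f$ on the boundary of the rectangle $|\Re w|<T$, $|\Im w|<\pi$ cut along $[0,T]$, for large $T$.

We must check that there are no other crossings. On the left side, $(n-1)!\Im f=2\pi B(-T)^{n-1}+O(T^{n-2})$. On the right side, \eqref{jon} gives
\begin{equation*}
(n-1)!\Im f(T+iv)=(2\pi B\pm\pi-v)T^{n-1}+O(T^{n-2})\qquad(0\lqs\pm v\lqs\pi).
\end{equation*}
Neither vanishes, as $|B|\gqs1$. For the same reason $p_1(u)+J(u)$ and $p_1(u)-J(u)$ have the same sign for small $u>0$, so there is no crossing at $w=0$.
\end{proof}

For the dilogarithm with $B\neq0$ the hypotheses always hold, and the formula reads
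\begin{equation*}
2N=\sgn(B)\bigl(\sgn(4A+2B-1/12)-\sgn(4A-2B-1/12)\bigr).
\end{equation*}
This recovers the condition $-|B|/2<A\lqs|B|/2$ of \cite{OS}.

The function \eqref{ex} is the branch of $\pl_3$ with $m_0=2$, $m_{\pm1}=1$ and all other $m_k=0$. Here
\begin{align*}
f(u\mp\pi i)&=\pl_3(-e^u)\pm8\pi^2u+4\pi i(u^2-3\pi^2),\\
f_\pm(u)&=\pl_3(e^{-u})+u(2\pi^2-u^2)/6+\pi i\bigl((4\pm1/2)u^2-8\pi^2\bigr).
\end{align*}
At $u^2=3\pi^2$ we have $|\pl_3(-e^u)|<37<8\pi^2|u|$, so the first two indices are $2$ and $-2$. Next, $\Im f_+$ vanishes at $4\pi/3$, where the real part is positive, and $\Im f_-$ vanishes at $4\pi/\sqrt7$, where it is negative. So the last two indices are $1$ and $-1$, and $N(f)=3$. Numerically the zeros are near $z=0.012$, $66+i$ and $115-2i$.

\begin{prop}
\begin{enumerate}
\item For $n\gqs3$ the zeros of the branches of $\pl_n$ are dense in $\C$.
\item For $n\gqs2$ each branch of $\pl_n$ on $\C-[0,\infty)$ has at most $n-1$ zeros there, and this is attained.
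\end{enumerate}
\end{prop}
\begin{proof}
Let $p_*$ be a non-zero real combination of the $i^{n-j}w^j$ with $0\lqs j<n$. As in Section \ref{lower}, there are branches $L_n+p$ with $p=\lambda p_*+O(1)$ and $\lambda\to\infty$. They have zeros tending to each zero of $p_*$ in $\Omega$. Taking $p_*=i^{n-2}(w-w_0)(w+\overline{w_0})$ for any $w_0\in\Omega$ proves (i).

The branches in (ii) are the functions $f$ on the strip $0<\Im w<2\pi$. Taking $p_*=i\prod_{l=1}^{n-1}(w-iv_l)$ with distinct $v_l\in(0,2\pi)$ gives $n-1$ zeros. For the upper bound assume $p\neq0$, and use the rectangle $|\Re w|<T$, $\ee<\Im w<2\pi-\ee$ with no zeros on its boundary. The vertical sides contribute $o(1)$ as $T\to\infty$.

If $B\neq0$ then $\Im f^{(n-1)}=2\pi B-\arg(1-e^w)$ never vanishes, so $\Im f$ has at most $n-1$ zeros on each horizontal side. Also $\arg f$ is within $o(1)$ of $\pm\pi/2$ at the left end. If $B=0$ then $\Im f^{(n-2)}=\Im\pl_2(e^w)$, which is non-zero for non-real $e^w$ by \cite[Lemma 3.1]{OS}. So $\Im f$ has at most $n-2$ zeros on each horizontal side. In either case Lemma \ref{arg}(i) bounds the contribution of each horizontal side by $(n-1/2)\pi+o(1)$, and (ii) follows.
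\end{proof}

Two questions remain open. We have not found the value of $M(s)$ for exceptional $s$. We also do not know whether, for $n\gqs3$, every zero on every branch of $\pl_n$ is simple, as it is for $n=2$.

\end{document}
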